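\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\subseteq}
\newcommand{\rk}{\leq_{\mathrm{RK}}}
\newcommand{\srk}{<_{\mathrm{RK}}}
\newcommand{\RK}{\mathrm{RK}(\kappa)}
\newcommand{\A}{\mathbb{A}}
\newcommand{\lu}{\mathtt{u}}
\newcommand{\lw}{\mathtt{w}}
\newcommand{\Ult}{\mathrm{Ult}}
\DeclareMathOperator{\tp}{tp}
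\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\title[A dichotomy for the Rudin-Keisler order]{A dichotomy for the Rudin-Keisler order on a measurable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E55, 03E05, 03D35}
\keywords{Rudin-Keisler order, products of ultrafilters, Dodd parameter.}

\begin{document}

\begin{abstract}
In Kunen's model $L[U]$ the $\kappa$-complete ultrafilters on the measurable cardinal $\kappa$ form a Rudin-Keisler chain of type $\omega$. We determine in ZFC what the order must contain when this picture fails. For every measurable $\kappa$, exactly one of the following holds:
\begin{enumerate}
\item Every $\kappa$-complete ultrafilter on $\kappa$ is isomorphic to a finite power of one normal measure.
\item One of countably many explicit orders on binary words is an initial segment of the Rudin-Keisler order.
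\end{enumerate}
Hence $\omega$ is the only linear order, the only semilattice and the only order with a decidable theory that can occur. We also show that a question of Kanamori on products of ultrafilters, whose answer is consistently negative by work of Gitik, has a positive answer when the relevant factor has fewer than $\kappa$ predecessors.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the possible shapes of the Rudin-Keisler order on a measurable cardinal. An ultrafilter is \emph{$\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ sets, and an uncountable cardinal $\kappa$ is \emph{measurable} if some non-principal ultrafilter on $\kappa$ is $\kappa$-complete. Such a cardinal always carries a \emph{normal measure}, that is, an ultrafilter of this kind modulo which every regressive function is constant.

Ultrafilters are compared by taking images. One writes $X\rk Y$ if there is a function $f$ such that $X=f_*Y=\{A\mid f^{-1}[A]\in Y\}$. We denote by $\RK$ the resulting partial order on the isomorphism classes of non-principal $\kappa$-complete ultrafilters on $\kappa$. For the general theory of this order see \cite{Blass,CN}, and for the measurable case see \cite{Ketonen,Kanamori,Gitik88,Gitik20,Goldberg}.

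\smallskip

Two theorems of Kunen show how much the measurable case differs from the countable one. On $\omega$, ZFC proves that there are incomparable ultrafilters \cite{Kunen72}. In $L[U]$, on the other hand, every $\kappa$-complete ultrafilter on $\kappa$ is isomorphic to a finite power of the normal measure, so that $\RK$ is the chain
\[U\srk U^2\srk U^3\srk\cdots\]
(see \cite{Kunen70}). Let us call $\kappa$ \emph{Kunen-like} whenever all its $\kappa$-complete ultrafilters are isomorphic to finite powers of one normal measure. Models other than $L[U]$ with this feature have recently been obtained by forcing; see for instance \cite{Kaplan26}.

It is natural to ask for a converse to Kunen's description.

\begin{question*}
Can $\RK$ be a linear order other than $\omega$? Can it be a lattice, have finite width, or have a decidable theory, without $\kappa$ being Kunen-like?
\end{question*}

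We know of no printed source for the question in this form. The closest earlier work is Kanamori's \cite[\S5]{Kanamori}, which we discuss below. The difficulty is that nothing is assumed about the universe, so there is no core model through which to analyze an arbitrary ultrafilter.

Our answer uses the following orders. For $m\leq\omega$, let $\A_m$ be the set of non-empty finite words in two letters $\lu,\lw$. A word lies below another if it can be obtained from it by deleting letters and by replacing occurrences of $\lw$ with finite blocks of at most $m$ letters $\lu$. Thus $\A_0$ is Higman's subword order \cite{Higman}.

\begin{MAIN}
Let $\kappa$ be a measurable cardinal. Exactly one of the following holds:
\begin{enumerate}
\item[$(\aleph)$] $\kappa$ is Kunen-like, and $\RK$ has order type $\omega$.
\item[$(\beth)$] For some $m\leq\omega$ there is an isomorphism from $\A_m$ onto an initial segment of $\RK$ which turns concatenations into products.
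\end{enumerate}
In case $(\beth)$ every finite partial order embeds into $\RK$, the order $\RK$ is neither an upper nor a lower semilattice, and its first-order theory is undecidable.
\end{MAIN}

So every part of the Question has a negative answer. We also show that every value $m\leq\omega$ consistently occurs.

\smallskip

The \textbf{Main Theorem} comes from a computation of the predecessors of a product. Call an ultrafilter \emph{small} if it has fewer than $\kappa$ predecessors up to isomorphism.

\begin{theorem*}
Let $X,Y$ be $\kappa$-complete ultrafilters on $\kappa$, with $Y$ small.
\begin{enumerate}
\item Up to isomorphism, the predecessors of $X\times Y$ are exactly the products $X'\times Y'$ with $X'\rk X$ and $Y'\rk Y$, principal factors being allowed.
\item If $Y\times X\rk X\times Y$, then $X$ and $Y$ are isomorphic to powers of a single ultrafilter.
\end{enumerate}
\end{theorem*}

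Kanamori \cite[\S5]{Kanamori} asked whether (2) holds for arbitrary $X$ and $Y$. Solovay had obtained the conclusion when the two products are isomorphic, and Kanamori obtained it when $Y$ is a $P$-point. For a normal measure $U$ and an ultrafilter $X$ that is not a power of $U$, Kanamori's result gives $U\times X\not\rk X\times U$. This is one of the two inequalities needed to refute linearity. Gitik \cite{Gitik20} showed that Kanamori's question consistently has a negative answer, so smallness cannot be dropped from (2).

Clause (1) is classical for products of selective ultrafilters or of normal measures (see \cite{Blass,Kunen70,Kanamori}). The arguments for normal measures and $P$-points separate a family of ultrafilters by disjoint large sets. This cannot be done for arbitrary families \cite{Gitik20}, and the ultrafilters we have to handle need not be $P$-points. We use instead the \emph{Dodd parameter}, a device from inner model theory whose use for ultrafilters is developed in \cite{Goldberg}. The point is that the Dodd parameter of the second factor of a product can be recovered without knowing the first coordinate (Lemma~\ref{lem:recovery}).

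\smallskip

Section~\ref{sec:prelim} fixes notation. In \S\ref{sec:dodd} we compute the Dodd parameter of a product, and in \S\ref{sec:products} we deduce the theorem on products. The \textbf{Main Theorem} is proved in \S\ref{sec:dichotomy} and \S\ref{sec:consequences}. In \S\ref{sec:examples} we realize every index $m$, and \S\ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultrafilters}
We fix a measurable cardinal $\kappa$. From now on, \emph{ultrafilter} means a $\kappa$-complete ultrafilter on $V_\kappa$, possibly principal. Ultrafilters on subsets of $V_\kappa$ are identified with ultrafilters on $V_\kappa$. As $|V_\kappa|=\kappa$, this convention does not change $\RK$.

We write $X\cong Y$ if $X=f_*Y$ for some $f$ that is one-to-one on a set in $Y$, and $X\srk Y$ if $X\rk Y$ and $X\not\cong Y$. Isomorphic ultrafilters have the same ultrapower embedding. The \emph{product} of two ultrafilters is
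\[X\times Y=\{A\mid \{z\mid\{y\mid (z,y)\in A\}\in Y\}\in X\}.\]
Up to isomorphism this operation is associative, and the principal ultrafilters are its unit. It is $\rk$-monotone in both arguments. A \emph{power} of $X$ is an ultrafilter isomorphic to $X^n$ for some $n<\omega$, where $X^0$ is principal.

\subsection{Seeds and hulls}
Let $j\colon V\to M$ be the ultrapower by an ultrafilter. A \emph{seed} is a member of $j(V_\kappa)$. The \emph{type} and the \emph{hull} of a seed $a$ are
\[\tp(a)=\{A\s V_\kappa\mid a\in j(A)\},\qquad H(a)=\{j(f)(a)\mid f\colon V_\kappa\to V\}.\]
Finite tuples of seeds are seeds, and we write $\tp(a,b)$ and $H(a,b)$ accordingly. The map
\[k_a\colon\Ult(V,\tp(a))\to M,\qquad [f]\mapsto j(f)(a),\]
is elementary, fixes $V_\kappa$ pointwise and has range $H(a)$. In particular $H(a)$ is an elementary substructure of $M$.

If a seed $b$ lies in $H(a)$ then $\tp(b)\rk\tp(a)$. If $H(a)=H(b)$ then $\tp(a)\cong\tp(b)$. In the ultrapower by $Y$ we have $H([\id])=M$, and the types of the seeds are exactly the predecessors of $Y$.

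Finite sets of ordinals are well-ordered by
\[p\lhd q\iff p\neq q\text{ and }\max(p\mathbin{\triangle}q)\in q.\]
This is the lexicographic order on their decreasing enumerations. Note that $H(p\cup q)=H(p,q)$ for finite $p,q\s j(\kappa)$.

\subsection{Words}
We consider finite words in the letters $\lu,\lw$.

\begin{definition}\label{def:words}
Let $m\leq\omega$, and let $y=y_1\cdots y_n$ be a word with letters $y_i$. We write $x\preceq_m y$ if $x=x_1\cdots x_n$, where for each $i$ either $x_i=y_i$, or $x_i$ is empty, or $y_i=\lw$ and $x_i=\lu^r$ for some finite $r\leq m$. We let $\A_m$ be the set of non-empty words, partially ordered by $\preceq_m$.
\end{definition}

\begin{remark}\label{rem:words}
If $x\preceq_m y$, then $x$ has at most as many letters $\lw$ as $y$. If the two numbers agree, then only letters $\lu$ have been deleted. Therefore
\[\lu^{a_0}\lw\lu^{a_1}\cdots\lw\lu^{a_k}\preceq_m\lu^{b_0}\lw\lu^{b_1}\cdots\lw\lu^{b_k}\iff a_i\leq b_i\text{ for all }i\leq k,\]
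and every word between these two has exactly $k$ letters $\lw$.
\end{remark}

\section{The Dodd parameter of a product}\label{sec:dodd}

\begin{setup}
In this section $j\colon V\to M$ is the ultrapower by some ultrafilter, and seeds, types and hulls refer to $j$.
\end{setup}

\begin{definition}
Let $a$ be a seed.
\begin{enumerate}
\item The \emph{Dodd parameter} $p(a)$ is the $\lhd$-least finite $p\s j(\kappa)$ such that $a\in H(p)$.
\item The \emph{floor} $\fl(a)$ is $k_a(\kappa)$, the least ordinal of $H(a)$ that is $\geq\kappa$.
\end{enumerate}
\end{definition}

The Dodd parameter exists because $|V_\kappa|=\kappa$. It is empty if and only if $\tp(a)$ is principal, and in that case $\fl(a)=j(\kappa)$.

\begin{lemma}\label{lem:basic}
For every seed $a$ we have $H(p(a))=H(a)$ and $p(a)\cap\fl(a)=\varnothing$.
\end{lemma}
\begin{proof}
Write $a=j(f)(p(a))$. Then $p(a)$ is the $\lhd$-least finite set of ordinals that $j(f)$ sends to $a$. So $p(a)\in H(a)$, and the two hulls are equal. A member of $p(a)\cap\fl(a)$ would lie in $H(a)\cap\fl(a)=\kappa$. It would therefore be fixed by $j$ and could be removed from $p(a)$, contrary to minimality.
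\end{proof}

For an ultrafilter $X$, let $p_X$ be the Dodd parameter of $[\id]$ in $\Ult(V,X)$. It is the least finite set whose hull is the whole ultrapower, so it depends only on the isomorphism class of $X$. We call $\lh(X)=|p_X|$ the \emph{length} of $X$.

If $\tp(a)=X$, then $p(a)=k_a(p_X)$. Indeed, $p(a)$ is in the range of $k_a$ by Lemma~\ref{lem:basic}, and $k_a$ preserves $\lhd$ and membership in hulls in both directions. In particular $|p(a)|=\lh(X)$.

This gives a quick proof of the well-known fact that $\RK$ is well-founded.

\begin{lemma}\label{lem:wf}
Let $f\colon V_\kappa\to V_\kappa$ and $X=f_*Y$. Then either $f$ is one-to-one on a set in $Y$, or $p_X\lhd p_Y$. In particular $\srk$ is well-founded.
\end{lemma}
\begin{proof}
Let $a=[f]$ in $\Ult(V,Y)$. Then $p_X\unlhd k_a(p_X)=p(a)\unlhd p_Y$. If $p(a)=p_Y$ then $[\id]\in H(a)$, so $f$ has a left inverse on a set in $Y$.
\end{proof}

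The next lemma says that, from the point of view of a seed $s$, ordinals below $\fl(s)$ behave like ordinals below $\kappa$. Clauses (1) and (4) are a form of Puritz's characterization of tensor pairs \cite{Puritz}; see also \cite{Kanamori}.

\begin{lemma}\label{lem:floor}
Let $s$ be a seed and let $e\s\fl(s)$ be finite.
\begin{enumerate}
\item $\tp(e,s)=\tp(e)\times\tp(s)$.
\item If $e'\s\fl(s)$ is finite and $e'\in H(e,s)$, then $e'\in H(e)$.
\item If $q\s j(\kappa)$ is finite and $s\in H(e,q)$, then $p(s)\unlhd q$.
\item If $d$ is a seed with $\tp(d,s)=\tp(d)\times\tp(s)$, then $p(d)\s\fl(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three clauses are instances of one principle.

\begin{claim}\label{claim:transfer}
Let $\varphi(z)$ be a formula with parameters in $H(s)$. If $M\models\varphi(z)$ for all $z\in[\kappa]^{<\omega}$, then $M\models\varphi(e)$.
\end{claim}
\begin{proof}[Proof of claim]
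Otherwise $\varphi$ has a counterexample in $[\fl(s)]^{<\omega}$. Since $\fl(s)\in H(s)\prec M$, it has such a counterexample $z\in H(s)$. But then $z\s H(s)\cap\fl(s)=\kappa$.
\end{proof}

Let $Y=\tp(s)$. Below we use repeatedly that $j(z)=z$ for $z\in[\kappa]^{<\omega}$.

\smallskip

(1). Given $A\s V_\kappa$, let $B=\{z\mid\{y\mid(z,y)\in A\}\in Y\}$. For $z\in[\kappa]^{<\omega}$ we have $(z,s)\in j(A)$ if and only if $z\in j(B)$. By Claim~\ref{claim:transfer} the same is true of $e$. So $A\in\tp(e,s)$ if and only if $B\in\tp(e)$.

\smallskip

(2). Write $e'=j(f)(e,s)$. For $z\in[\kappa]^{<\omega}$, let $g(z)=j(f)(z,s)$ if this is a finite subset of $\kappa$, and let $g(z)=\varnothing$ otherwise. Consider the formula
\[j(f)(z,s)\in[\fl(s)]^{<\omega}\ \longrightarrow\ j(f)(z,s)=j(g)(z).\]
It holds for $z\in[\kappa]^{<\omega}$. For in that case $j(f)(z,s)\in H(s)$, and a finite subset of $\fl(s)$ that belongs to $H(s)$ is a subset of $\kappa$. By Claim~\ref{claim:transfer}, $e'=j(g)(e)$.

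\smallskip

(3). Write $s=j(f)(e,q)$. Let $\varphi(z)$ say that $p(s)\unlhd q'$ for every finite $q'\s j(\kappa)$ with $s=j(f)(z,q')$. Its parameters are in $H(s)$ by Lemma~\ref{lem:basic}. It holds for $z\in[\kappa]^{<\omega}$ by the minimality of $p(s)$. So it holds for $e$.

\smallskip

(4). If $Y$ is principal then $\fl(s)=j(\kappa)$ and there is nothing to prove. Otherwise $\fl(s)=j(\pi)(s)$, where $\pi\colon V_\kappa\to\kappa$ represents $\kappa$ in $\Ult(V,Y)$. Each member of $p(d)$ has the form $j(f)(d)$ with $f\colon V_\kappa\to\kappa$. For each $z$ we have $f(z)<\pi(y)$ for $Y$-almost all $y$. As $\tp(d,s)$ is the product, $j(f)(d)<j(\pi)(s)$.
\end{proof}

We come to the main lemma. If a seed $a$ determines $s$ with the help of a parameter below the floor of $s$, then it determines $s$ without that help.

\begin{lemma}[Recovery Lemma]\label{lem:recovery}
Let $a,s$ be seeds and let $d\s\fl(s)$ be finite. Suppose that $H(d,a)=H(d,s)$. Then
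\[p(a)=e\cup p(s)\]
for some finite $e\s\fl(s)$ with $e\in H(d)$. In particular, $H(a)=H(e,s)$ and $\tp(a)\cong\tp(e)\times\tp(s)$.
\end{lemma}
\begin{proof}
Let $e=p(a)\cap\fl(s)$ and $q=p(a)\setminus\fl(s)$.

Since $a\in H(d,s)=H(d\cup p(s))$, we have $p(a)\unlhd d\cup p(s)$. The parts of these two sets at or above $\fl(s)$ are $q$ and $p(s)$ respectively. As $\lhd$ compares sets from the top, $q\unlhd p(s)$.

On the other hand, $s\in H(d,a)=H(d\cup e,q)$ and $d\cup e\s\fl(s)$. By Lemma~\ref{lem:floor}(3), $p(s)\unlhd q$. Thus $q=p(s)$.

Finally $e\in H(a)\s H(d,s)$, so $e\in H(d)$ by Lemma~\ref{lem:floor}(2). The last assertion follows from Lemmas~\ref{lem:basic} and~\ref{lem:floor}(1).
\end{proof}

\begin{cor}\label{cor:additive}
If $\tp(d,s)=\tp(d)\times\tp(s)$, then $p(d,s)=p(d)\cup p(s)$, and every member of $p(d)$ is smaller than every member of $p(s)$. In particular,
\[\lh(X\times Y)=\lh(X)+\lh(Y).\]
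\end{cor}
\begin{proof}
By Lemmas~\ref{lem:floor}(4) and~\ref{lem:basic}, $p(d)\s\fl(s)$ and $p(s)\cap\fl(s)=\varnothing$. Apply Lemma~\ref{lem:recovery} to the seed $(d,s)$, with $p(d)$ as the parameter. We obtain $p(d,s)=e\cup p(s)$ for some finite $e\s\fl(s)$.

Since $p(d)\in H(e,s)$, Lemma~\ref{lem:floor}(2) gives $p(d)\in H(e)$. Hence $d\in H(e)$ and $p(d)\unlhd e$. By minimality $e\cup p(s)\unlhd p(d)\cup p(s)$, so also $e\unlhd p(d)$.
\end{proof}

\section{Products and the Rudin-Keisler order}\label{sec:products}

Call an ultrafilter \emph{prime} if it is non-principal and is not isomorphic to a product of two non-principal ultrafilters. The following theorem is closely related to Solovay's theorem on commuting products \cite[\S5]{Kanamori}, which it implies. We make no claim of novelty for it.

\begin{theorem}[Unique factorization]\label{thm:free}
The isomorphism classes of ultrafilters form a free monoid under $\times$, and the classes of prime ultrafilters are its free generators.
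\end{theorem}
\begin{proof}
Length is additive and vanishes only on principal ultrafilters. By induction on length, every ultrafilter is isomorphic to a finite product of primes.

For uniqueness it suffices, by induction, to prove the following: if $A\times B\cong C\times D$ with $A$ and $C$ prime, then $A\cong C$ and $B\cong D$.

In the common ultrapower $M$, pick seeds $(a,b)$ and $(c,d)$ of types $A\times B$ and $C\times D$, each with hull $M$. By Corollary~\ref{cor:additive},
\[p(a)\cup p(b)=p(c)\cup p(d),\]
and both $p(a)$ and $p(c)$ are initial segments of this set. By symmetry we may assume that $p(c)=p(a)\cup e$ and $p(b)=e\cup p(d)$, where $e=p(c)\setminus p(a)$.

As $e\in H(b)$, we have $\fl(b)\leq\fl(e)$. So $p(a)\s\fl(e)$ by Lemma~\ref{lem:floor}(4). By Lemma~\ref{lem:floor}(1),
\[C\cong\tp(p(a),e)\cong A\times\tp(e).\]
Since $C$ is prime and $A$ is non-principal, $\tp(e)$ is principal. Hence $e\s\kappa$. But $e\s p(b)$, so $e=\varnothing$ by Lemma~\ref{lem:basic}. Thus $p(a)=p(c)$ and $p(b)=p(d)$, which gives $A\cong C$ and $B\cong D$.
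\end{proof}

Recall that $Y$ is \emph{small} if it has fewer than $\kappa$ predecessors up to isomorphism.

\begin{theorem}[Predecessors of a product]\label{thm:product}
Let $X,Y$ be ultrafilters with $Y$ small. Then $Z\rk X\times Y$ if and only if $Z\cong X'\times Y'$ for some $X'\rk X$ and $Y'\rk Y$.
\end{theorem}
\begin{proof}
One direction is the monotonicity of the product. For the other, let $Z=g_*(X\times Y)$. Let $Y_z$ be the image of $Y$ under $y\mapsto g(z,y)$, so that
\[Z=\{A\mid\{z\mid A\in Y_z\}\in X\}.\]
Each $Y_z$ is a predecessor of $Y$. Since $Y$ is small and $X$ is $\kappa$-complete, there are $Y'\rk Y$ and $S\in X$ such that $Y_z\cong Y'$ for all $z\in S$.

Choose functions $\varphi$ and $\psi$ so that, for each $z\in S$, the map $y\mapsto\varphi(z,y)$ sends $Y'$ to $Y_z$, and $\psi(z,\varphi(z,y))=y$ for $Y'$-almost all $y$. The displayed formula shows that $Z=\varphi_*(X\times Y')$.

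Let $j$ be the ultrapower embedding of $X\times Y'$. Let $(d,s)=[\id]$ and $a=j(\varphi)(d,s)$. Then $\tp(a)=Z$ and $s=j(\psi)(d,a)$, so
\[H(p(d),a)=H(p(d),s).\]
Moreover $p(d)\s\fl(s)$ by Lemma~\ref{lem:floor}(4). The Recovery Lemma now yields $e\in H(d)$ with $Z\cong\tp(e)\times Y'$. Since $\tp(e)\rk\tp(d)=X$, we are done.
\end{proof}

We turn to Kanamori's question. Let $\rank(X)$ be the rank of $X$ in the well-founded order $\srk$, so that principal ultrafilters have rank $0$. Let $\oplus$ be the natural sum of ordinals. It is commutative, and $\alpha\oplus\beta$ is the least ordinal above all $\alpha'\oplus\beta$ with $\alpha'<\alpha$ and all $\alpha\oplus\beta'$ with $\beta'<\beta$.

\begin{lemma}\label{lem:rank}
We have $\rank(X\times Y)\geq\rank(X)\oplus\rank(Y)$, with equality if $Y$ is small.
\end{lemma}
\begin{proof}
Free monoids are cancellative. So by Theorem~\ref{thm:free} the product is strictly increasing in each argument. The inequality follows by induction on the pair $(X,Y)$.

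Suppose that $Y$ is small. By Theorem~\ref{thm:product}, a proper predecessor of $X\times Y$ has the form $X'\times Y'$, where $X'\rk X$, $Y'\rk Y$ and at least one of these inequalities is strict. As $Y'$ is small too, by induction
\[\rank(X'\times Y')=\rank(X')\oplus\rank(Y')<\rank(X)\oplus\rank(Y).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:kanamori}
If $Y$ is small and $Y\times X\rk X\times Y$, then $X$ and $Y$ are powers of a single ultrafilter.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rank},
\[\rank(X\times Y)=\rank(X)\oplus\rank(Y)\leq\rank(Y\times X).\]
So the assumed inequality is not strict, and $Y\times X\cong X\times Y$. Commuting elements of a free monoid are powers of a common element \cite[\S1.3]{Lothaire}. Now apply Theorem~\ref{thm:free}.
\end{proof}

In particular, Kanamori's question has a positive answer at $\kappa$ whenever $|\RK|<\kappa$.

\section{The dichotomy}\label{sec:dichotomy}

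\begin{setup}
In this section $U$ is a normal measure on $\kappa$.
\end{setup}

\begin{lemma}\label{lem:powers}
The measure $U$ is prime, and $U^r\srk U^n$ for $r<n$. The predecessors of $U^n$ are, up to isomorphism, the $U^r$ with $r\leq n$.
\end{lemma}
\begin{proof}
We have $p_U=\{\kappa\}$, so $\lh(U^n)=n$. This gives the first two assertions. Every seed $a$ of $\Ult(V,U)$ satisfies $p(a)\unlhd\{\kappa\}$ and $p(a)\cap\kappa=\varnothing$. So its type is either principal or isomorphic to $U$. Thus $U$ is small, and the last assertion follows from Theorem~\ref{thm:product} by induction on $n$.
\end{proof}

\begin{definition}
An ultrafilter $W$ is \emph{minimal over $U$} if $W$ is not a power of $U$ but every $X\srk W$ is. Its \emph{index} is
\[\sup\{r<\omega\mid U^r\rk W\}\leq\omega.\]
\end{definition}

\begin{theorem}\label{thm:words}
Let $W$ be minimal over $U$, with index $m$. For a word $x$, let $\Phi(x)$ be the product obtained by substituting $U$ for $\lu$ and $W$ for $\lw$. Then, for all words $x,y$:
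\begin{enumerate}
\item $Z\rk\Phi(y)$ if and only if $Z\cong\Phi(x')$ for some $x'\preceq_m y$.
\item $\Phi(x)\cong\Phi(y)$ if and only if $x=y$.
\item $\Phi(x)\rk\Phi(y)$ if and only if $x\preceq_m y$.
\end{enumerate}
Thus $\Phi$ induces an isomorphism of $\A_m$ onto an initial segment of $\RK$.
\end{theorem}
\begin{proof}
(1). Up to isomorphism, the predecessors of $U$ are $U^0$ and $U$. Those of $W$ are $W$ itself and the $U^r$ with $r\leq m$ finite. So (1) holds for words of length at most one, and both $U$ and $W$ are small.

Let $y=y'\ell$, where $\ell$ is a letter. By Theorem~\ref{thm:product}, the predecessors of $\Phi(y)\cong\Phi(y')\times\Phi(\ell)$ are the products of a predecessor of $\Phi(y')$ and a predecessor of $\Phi(\ell)$. By induction these are the $\Phi(x_0x_1)$ with $x_0\preceq_m y'$ and $x_1\preceq_m\ell$. By Definition~\ref{def:words}, the words $x_0x_1$ of this form are exactly the words $\preceq_m y$.

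\smallskip

(2). We check that $W$ is prime. Suppose that $W\cong A\times B$ with $A,B$ non-principal. Then $A$ and $B$ are predecessors of $W$ of smaller length. So they are powers of $U$, and hence so is $W$, a contradiction. Thus $U$ and $W$ are non-isomorphic primes, and Theorem~\ref{thm:free} applies.

\smallskip

(3) follows from (1) and (2).
\end{proof}

\begin{cor}\label{cor:dichotomy}
Exactly one of the alternatives $(\aleph)$ and $(\beth)$ of the \textbf{Main Theorem} holds.
\end{cor}
\begin{proof}
If every ultrafilter is a power of $U$, then $(\aleph)$ holds by Lemma~\ref{lem:powers}. Otherwise, by Lemma~\ref{lem:wf}, some ultrafilter is minimal over $U$, and Theorem~\ref{thm:words} gives $(\beth)$. The alternatives exclude each other, since $\lu\lw$ and $\lw\lu$ are incomparable in $\A_m$.
\end{proof}

\section{The failure of linearity, of the lattice laws and of decidability}\label{sec:consequences}

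\begin{setup}
In this section $\kappa$ is not Kunen-like. We fix $m\leq\omega$ as in $(\beth)$ and identify $\A_m$ with an initial segment of $\RK$. We write $\preceq$ for the order. An interval between two words is then the same in $\A_m$ and in $\RK$.
\end{setup}

The three results below complete the proof of the \textbf{Main Theorem}.

\begin{prop}
Every product of finitely many finite chains is isomorphic to an interval of $\RK$. In particular, every finite partial order embeds into $\RK$.
\end{prop}
\begin{proof}
The first assertion is contained in Remark~\ref{rem:words}. A finite partial order embeds into its own power set, which is a product of two-element chains.
\end{proof}

\begin{prop}
The elements $\lu\lw$ and $\lw\lu$ have no least upper bound in $\RK$. The elements $\lu\lw\lu$ and $\lw\lu\lw$ have no greatest lower bound.
\end{prop}
\begin{proof}
Each of the first two words is below each of the last two. So if either bound existed, there would be $z\in\RK$ with
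\[\lu\lw,\ \lw\lu\ \preceq\ z\ \preceq\ \lu\lw\lu,\ \lw\lu\lw.\]
By Remark~\ref{rem:words}, the only element below $\lu\lw\lu$ and above both $\lu\lw$ and $\lw\lu$ is $\lu\lw\lu$. But $\lu\lw\lu\not\preceq\lw\lu\lw$, because a word below $\lw\lu\lw$ that contains a letter $\lw$ must begin or end with $\lw$.
\end{proof}

For undecidability we use Trakhtenbrot's inseparability theorem.

\begin{fact}[\cite{Trakhtenbrot}; see also \cite{BGG}]\label{fact:trakh}
In the first-order language with one binary relation symbol, no computable set of sentences contains all the valid sentences and omits all the sentences that fail in some finite structure.
\end{fact}

\begin{theorem}
The first-order theory of $\RK$ is undecidable.
\end{theorem}
\begin{proof}
We define all finite binary relations in $\RK$ by fixed formulas with parameters.

Fix integers $h\geq2$ and $d\geq1$, and let $I=\{1,\dots,h\}$. For a finite sequence $c=(c_1,\dots,c_n)$ from $I$, let
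\[[c]=\lw\lu^{c_1}\lw\lu^{c_2}\cdots\lw\lu^{c_n}\lw.\]
By Remark~\ref{rem:words}, each of the sets
\begin{align*}
B&=\{[a]\mid a\in I^{d+1}\}, & C&=\{[c]\mid c\in I^{d}\},\\
L&=\{\lu[c]\mid c\in I^{d}\}, & R&=\{[c]\lu\mid c\in I^{d}\}
\end{align*}
is an interval of $\RK$, ordered coordinatewise. So these sets are definable from their eight endpoints.

\begin{claim}\label{claim:constant}
Let $a=(a_0,\dots,a_d)\in I^{d+1}$. Then $a$ is constant if and only if for all $z\in C$,
\[\exists x\in L\ (z\preceq x\preceq[a])\iff\exists x\in R\ (z\preceq x\preceq[a]).\]
\end{claim}
\begin{proof}[Proof of claim]
Suppose that $\lu[c]\preceq[a]$, where $c\in I^d$. Exactly one letter $\lw$ of $[a]$ is deleted or replaced. Since $\lu[c]$ begins with $\lu$, it is the first one. Hence $c\leq(a_1,\dots,a_d)$ coordinatewise. Conversely, this inequality implies $\lu[c]\preceq[a]$, because $a_0\geq1$.

Also $[c]\preceq\lu[c']$ if and only if $c\leq c'$. So for $z=[c]$ the left-hand side of the displayed equivalence says that $c\leq(a_1,\dots,a_d)$. By symmetry, the right-hand side says that $c\leq(a_0,\dots,a_{d-1})$. The two conditions agree for all $c\in I^d$ exactly when $(a_1,\dots,a_d)=(a_0,\dots,a_{d-1})$.
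\end{proof}

Identify $B$ with $I^{d+1}$. Its atoms, that is, the covers of its least element, are the sequences $e_i$ with value $2$ at $i$ and value $1$ elsewhere. Two elements $b,b'\in B$ agree at the coordinate $i$ if and only if
\[z\preceq b\iff z\preceq b'\]
for every $z\in B$ such that $e_i$ is the only atom below $z$. This is a first-order property of $b$, $b'$ and $e_i$.

Let $\Delta$ be the set of constant elements of $B$ other than the least one. It is definable by Claim~\ref{claim:constant}. Given two more parameters $s,t\in B$, declare $(b,b')\in\Delta^2$ to be an edge if there is a coordinate at which $b$ agrees with $s$ and $b'$ agrees with $t$. Under the identification of $\Delta$ with $\{2,\dots,h\}$, the edges are the pairs $(s_i,t_i)$ with $s_i,t_i\geq2$.

Every binary relation on $\{2,\dots,h\}$ arises in this way for suitable $d$, $s$ and $t$: list its pairs, followed by two copies of $(1,1)$. The formulas defining $\Delta$ and the edges have ten parameters and do not depend on $h$ or $d$.

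For a sentence $\sigma$ about one binary relation, let $\sigma^*$ be the following sentence of the language of orders: for all values of the ten parameters, if the domain they define is non-empty, then the structure they define satisfies $\sigma$. The map $\sigma\mapsto\sigma^*$ is computable. If $\sigma$ is valid, then $\RK\models\sigma^*$. If $\sigma$ fails in a finite structure, then $\RK\not\models\sigma^*$. By Fact~\ref{fact:trakh}, the theory of $\RK$ is not computable.
\end{proof}

The order $\omega$ is a lattice and has a decidable theory. So we obtain the following answer to the Question.

\begin{cor}
For any measurable cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item $\kappa$ is Kunen-like.
\item $\RK$ has order type $\omega$.
\item $\RK$ is linear.
\item Some finite partial order does not embed into $\RK$.
\item $\RK$ is an upper semilattice.
\item $\RK$ is a lower semilattice.
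\item The first-order theory of $\RK$ is decidable.\qed
\end{enumerate}
\end{cor}

\begin{remark}\label{rem:kaplan}
Alternative $(\beth)$ does not imply that there is an infinite antichain. Kaplan \cite[Theorem~0.4 and \S3]{Kaplan25} constructs an extension of $L[U]$ with exactly two normal measures in which every ultrapower is a finite iteration of normal measures. There every ultrafilter is isomorphic to a product of copies of these two. By Theorem~\ref{thm:words} the whole of $\RK$ is then $\A_0$, which has no infinite antichain by Higman's theorem \cite{Higman}.
\end{remark}

\section{Every index occurs}\label{sec:examples}

If $U$ and $W$ are distinct normal measures, then $W$ is minimal over $U$ with index $0$. For the other indices we use the following criterion. Call a function $f$ on $\kappa$ \emph{regressive} if $f(\alpha)\in[\alpha]^{<\omega}$ for all $\alpha$.

\begin{lemma}\label{lem:criterion}
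Let $W$ be an ultrafilter on $\kappa$, and let $X\srk W$. Then $X\cong f_*W$ for some regressive $f$.
\end{lemma}
\begin{proof}
In $\Ult(V,W)$, let $\xi=[\id]$ and let $a$ be a seed of type $X$. Then $p(a)\unlhd\{\xi\}$, and equality would give $X\cong W$. So $p(a)\s\xi$, and $p(a)$ is represented by a regressive function.
\end{proof}

The hypothesis of the next proposition is consistent relative to a measurable cardinal, by Kunen and Paris \cite{KunenParis}.

\begin{prop}
Suppose that $\kappa$ carries at least $\kappa$ normal measures. Then for every normal measure $U$ and every $1\leq m<\omega$, some ultrafilter is minimal over $U$ with index $m$.
\end{prop}
\begin{proof}
Let $\langle D_\alpha\mid\alpha<\kappa\rangle$ be distinct normal measures. We first separate them in the usual way. For $\alpha\neq\beta$ choose $A_{\alpha\beta}\in D_\alpha$ so that $A_{\alpha\beta}\cap A_{\beta\alpha}=\varnothing$. By normality, the set
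\[A_\alpha=\{\gamma>\alpha\mid\gamma\in A_{\alpha\beta}\text{ for all }\beta<\gamma\text{ with }\beta\neq\alpha\}\]
belongs to $D_\alpha$. These sets are pairwise disjoint.

Re-index the measures and the sets by $z\in\kappa^m$. Let $g\colon\kappa\to\kappa^m$ have the value $z$ on $A_z$, and put
\[W=\{A\s\kappa\mid\{z\mid A\in D_z\}\in U^m\}.\]
Then $g_*W=U^m$. Every set in $W$ meets some $A_z$ in an infinite set, so $g$ is not one-to-one on any set in $W$. By Lemma~\ref{lem:wf}, $U^m\srk W$.

A regressive function $f$ is constant modulo each $D_z$, say with value $c(z)$. Then $f=c\circ g$ modulo $W$, so $f_*W\rk U^m$. By Lemma~\ref{lem:criterion}, every proper predecessor of $W$ is below $U^m$.

It remains to see that $W$ is not a power of $U$. Let $\xi=[\id]_W$. By the last paragraph, every finite subset of $\xi$ has type below $U^m$, so its hull is not the whole ultrapower. Hence $p_W=\{\xi\}$ and $\lh(W)=1$. But a power of $U$ strictly above $U^m$ has length at least $2$.
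\end{proof}

For the index $\omega$ we use an ultrafilter constructed by Gitik. We need the following properties of his Easton support iteration of Prikry forcings.

\begin{fact}[{\cite{Gitik86}; see also \cite[\S6]{GitikHandbook}}]\label{fact:gitik}
Assume $\mathrm{GCH}$. Let $E$ be a normal measure on $\kappa$ concentrating on measurable cardinals, with ultrapower $i\colon V\to N$. There is a $\kappa$-cc forcing $\mathbb{P}\s V_\kappa$ which adds a Prikry sequence $b_\alpha$ to $E$-almost every $\alpha$, and such that $i(\mathbb{P})=\mathbb{P}\ast\dot{\mathbb{Q}}\ast\dot{\mathbb{R}}$, where for every generic $G\s\mathbb{P}$:
\begin{enumerate}
\item $N[G]$ is closed under $\kappa$-sequences in $V[G]$.
\item $\mathbb{Q}$ is the Prikry forcing of a normal measure $U\in N[G]$ on $\kappa$, and it adds the sequence $b_\kappa$ at the coordinate $\kappa$ of $i(\mathbb{P})$.
\item $\dot{\mathbb{R}}$ is forced to have a direct extension order $\leq^*$ such that decreasing sequences of length at most $\kappa$ have lower bounds, and every statement is decided by a direct extension of any given condition.
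\end{enumerate}
\end{fact}

\begin{prop}
In the model $V[G]$ of Fact~\ref{fact:gitik}, $U$ is a normal measure and some ultrafilter is minimal over $U$ with index $\omega$.
\end{prop}
\begin{proof}
We work in $V[G]$. By clause (1), $U$ is a normal measure.

For $x=\dot x_G$, let $x^*$ be the $\mathbb{Q}\ast\dot{\mathbb{R}}$-name over $N[G]$ given by $i(\dot x)$. Since $i$ fixes $\mathbb{P}$ pointwise, $x^*$ does not depend on the choice of $\dot x$, up to forced equality. For the same reason, if $x$ is a subset of the ground model's $V_\kappa$, then $x^*$ is forced to have the same members from that set as $x$.

Using clauses (1) and (3) and $2^\kappa=\kappa^+$, choose $\mathbb{Q}$-names $\langle\dot r_\nu\mid\nu<\kappa^+\rangle$, forced to be $\leq^*$-decreasing in $\dot{\mathbb{R}}$, such that for each $S\s\kappa$ some $\dot r_\nu$ is forced to decide ``$\kappa\in S^*$''. Gitik's ultrafilter is
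\[W=\{S\s\kappa\mid\exists A\in U\ \exists\nu<\kappa^+\ (\langle\varnothing,A\rangle,\dot r_\nu)\Vdash\kappa\in S^*\}.\]
Any fewer than $\kappa$ conditions of the displayed form have a common extension of that form. By the Prikry property of $\mathbb{Q}$, each statement ``$\kappa\in S^*$'' is decided by one of them. So $W$ is a $\kappa$-complete ultrafilter.

Let $\pi_n(\alpha)$ be the tuple of the first $n$ members of $b_\alpha$. If $S\in U^n$, then $S$ contains all increasing $n$-tuples from some $A\in U$, and $\langle\varnothing,A\rangle$ forces that $b_\kappa\restriction n\in S\s S^*$. Hence $(\pi_n)_*W=U^n$. So $W$ is above every power of $U$, and therefore it is not one of them.

Now let $f$ be regressive. There are only $\kappa$ sets $f^{-1}\{c\}$ with $c\in[\kappa]^{<\omega}$, so a single $\dot r_\nu$ is forced to decide the value of $f^*(\kappa)$. Let $\tau$ be a $\mathbb{Q}$-name for this value. By the strong Prikry property of $\mathbb{Q}$ \cite[\S1]{GitikHandbook}, there are $A\in U$ and $n<\omega$ such that every extension of $\langle\varnothing,A\rangle$ with a stem of length $n$ decides $\tau$. The value decided depends only on the stem. So there is $g\colon\kappa^n\to[\kappa]^{<\omega}$ such that
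\[(\langle\varnothing,A\rangle,\dot r_\nu)\Vdash f^*(\kappa)=g(b_\kappa\restriction n)=g^*(b_\kappa\restriction n).\]
Thus $f=g\circ\pi_n$ modulo $W$, and $f_*W\rk U^n$. By Lemmas~\ref{lem:criterion} and~\ref{lem:powers}, every proper predecessor of $W$ is a power of $U$.
\end{proof}

\section{Open problems}\label{sec:open}

By Remark~\ref{rem:kaplan}, $\A_0$ can be the whole Rudin-Keisler order. For $m>0$ we have obtained $\A_m$ only as an initial segment.

\begin{question}
For which $m\leq\omega$ is it consistent that $\RK$ is isomorphic to $\A_m$?
\end{question}

A supercompact cardinal has more than $\kappa$ normal measures, so all finite indices occur there. Our example of index $\omega$ was obtained by forcing.

\begin{question}
If $\kappa$ is supercompact, must some ultrafilter be minimal over a normal measure with index $\omega$?
\end{question}

Theorem~\ref{thm:kanamori} places its hypothesis on one particular factor.

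\begin{question}
Suppose that $X$ is small and $Y\times X\rk X\times Y$. Must $X$ and $Y$ be powers of a single ultrafilter?
\end{question}

\end{document}
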